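\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,right=2.3cm,top=2.65cm,bottom=2.65cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\RNp}{\mathbb{R}^N_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title{The optimal universal bound for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study arbitrary positive solutions of
\[
-\Delta v+v=v^p\quad\text{in }\RN,\qquad N\ge2,\quad 1<p<2^*-1,
\]
with no assumption of decay, symmetry or finite energy. We prove that none of them is higher than the ground state $\psi$, and that none is steeper than $\psi$ at any level. Equality at a single point, in either estimate, forces $v$ to be a translate of $\psi$. The two estimates describe exactly the values and gradients that positive solutions can take. They also hold for the Neumann problem in bounded convex domains, for every diffusion coefficient, and they give the limiting height of the solutions of the half-space Dirichlet problem with small constant boundary data. The bound on the height is a case of a general principle: for every locally Lipschitz nonlinearity with $f(0)\le0$ and subcritical power growth at infinity, the highest nonnegative entire solution of $-\Delta v=f(v)$ is radial.
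\end{abstract}

\maketitle

\section{Introduction}

\noindent The stationary nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
-\Delta v+v=v^p,\qquad v>0,\qquad\text{in }\RN,
\end{equation}
governs standing waves of the focusing NLS and spike profiles in reaction-diffusion systems. We assume throughout that $1<p<2^*-1$, where $2^*=\frac{2N}{N-2}$ if $N\ge3$ and $2^*=\infty$ otherwise. By the theorems of Gidas, Ni and Nirenberg \cite{GNN} and of Kwong \cite{Kw}, the solutions that vanish at infinity are the translates of a single radial function $\psi(|x|)$, the \emph{ground state}, and $\psi'<0$ on $(0,\infty)$.

Without the decay condition, the set of solutions is very large. It contains the ground states of all lower dimensions, radial solutions oscillating around $1$, the periodic chains of Dancer \cite{Da}, and solutions with several ends \cite{DKPW,Ma}. Fern\'andez and Weth \cite{FW} found a similar abundance for the half-space problem
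\begin{equation}\label{half}
-\Delta v+v=v^p\ \text{ in }\RNp,\qquad v=c\ \text{ on }\partial\RNp,\qquad \lim_{x_N\to\infty}v(x',x_N)=0\ \text{ uniformly in }x'.
\end{equation}
They showed that the threshold for the existence of positive solutions of \eqref{half} is the height
\[
c_p=\Bigl(\frac{p+1}{2}\Bigr)^{\frac1{p-1}}
\]
of the one-dimensional ground state $w_0$; for the borderline value $c=c_p$ see \cite{Le} and the references there. Classification results require strong additional hypotheses. For instance, Wei and Yang \cite{WY} recently classified the solutions of \eqref{nls} that decay in one direction when $N=2$ and $p=3$.

The basic fact known about \emph{all} solutions of \eqref{nls} is the universal bound $v+|\nabla v|\le C(N,p)$. It follows by blow-up from the Liouville theorem of Gidas and Spruck \cite{GS1}, see \cite{PQS}, and this argument gives no value for the constant. The purpose of this paper is to find the optimal form of this bound. In dimension one, the answer can be read off from the first integral, since an orbit of positive energy crosses zero.

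\begin{prop}\label{prop-N=1}
Let $N=1$. Every solution of \eqref{nls} satisfies $v\le c_p$ and $(v')^2\le v^2-\frac{2}{p+1}v^{p+1}$. Equality at one point, in either inequality, occurs only for the translates of $w_0$.
\end{prop}

For $N\ge2$ there is no first integral, and the second inequality fails already for $\psi$. The right substitute is the slope of the ground state as a function of its level,
\[
\Gamma(s):=\bigl|\psi'(\psi^{-1}(s))\bigr|,\qquad 0<s\le\psi(0).
\]
Our main result is the following.

\begin{thm}\label{th-main}
Let $N\ge2$ and $1<p<2^*-1$.
\begin{itemize}
\item[(i)] Every solution of \eqref{nls} satisfies
\begin{equation}\label{main}
v\le\psi(0)\qquad\text{and}\qquad|\nabla v|\le\Gamma(v)\qquad\text{in }\RN.
\end{equation}
\item[(ii)] If one of these inequalities is an equality at some point, then $v=\psi(|\cdot-x_0|)$ for some $x_0\in\RN$.
\item[(iii)] Conversely, if $0<s\le\psi(0)$ and $\xi\in\RN$ satisfies $|\xi|\le\Gamma(s)$, then \eqref{nls} has a solution with $v(0)=s$ and $\nabla v(0)=\xi$.
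\end{itemize}
\end{thm}

\begin{remark}\label{rem-main}$ $
\begin{itemize}
\item[(a)] A solution is any positive $C^2$ function that satisfies the equation pointwise. By (i) and (iii), every universal pointwise constraint on the pair $(v,\nabla v)$ is a consequence of \eqref{main}.
\item[(b)] The ground state minimizes the energy among solutions. Theorem \ref{th-main} says that it also maximizes the height, now among solutions of finite or infinite energy. No arrangement of spikes, chains or layers can produce a value above $\psi(0)$. Applied to lower-dimensional ground states, the theorem shows that $\psi(0)$ increases strictly with $N$.
\item[(c)] The range of $p$ is optimal. If $N\ge3$ and $p\ge2^*-1$, Pohozaev's identity shows that the radial solution with $v(0)=a$ stays positive for every $a>0$, so there is no universal bound.
\item[(d)] Modica's inequality \cite{Mo,CGS}, and its version for \eqref{half} in \cite{Le}, compare $v$ with one-dimensional solutions. The resulting gradient bound contains $\sup v$ as a parameter and gives no upper bound for it.
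\end{itemize}
\end{remark}

The gradient estimate means that $\psi^{-1}\circ v$ is $1$-Lipschitz. This gives a sharp Harnack inequality and a quantitative form of (ii). We also record a lower bound, in which the threshold of \cite{FW} reappears.

\begin{cor}\label{cor-main}
Let $N\ge2$ and let $v$ be a solution of \eqref{nls}. Then:
\begin{itemize}
\item[(i)] $v(y)\ge\psi\bigl(\psi^{-1}(v(x))+|x-y|\bigr)$ for all $x,y\in\RN$.
\item[(ii)] For every $R>0$ and $x_0\in\RN$,
\[
\sup_{B_R(x_0)}\bigl|v-\psi(|\cdot-x_0|)\bigr|\le C(N,p,R)\,\bigl(\psi(0)-v(x_0)\bigr)^{1/2}.
\]
\item[(iii)] If $\inf v=0$, then $c_p\le\sup v\le\psi(0)$, and both values occur.
\end{itemize}
\end{cor}

The bound on the height is not special to \eqref{nls}. Consider a nonlinearity such that
\begin{equation}\label{hyp}
f:[0,\infty)\to\R\ \text{ is locally Lipschitz},\qquad f(0)\le0,\qquad\lim_{s\to\infty}s^{-p}f(s)=\ell\in(0,\infty).
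\end{equation}
We set $f(s):=f(0)$ for $s<0$. For $a\ge0$ we denote by $U_a$ the solution of
\begin{equation}\label{ode}
U''+\frac{N-1}{r}U'+f(U)=0
\end{equation}
with $U(0)=a$ and $U'(0)=0$, and we define
\[
M_f:=\max\{a\ge0:\ U_a\ge0\text{ on }[0,\infty)\}.
\]
This maximum exists by Lemma \ref{lem-large} below.

\begin{thm}\label{th-general}
Let $N\ge2$, $1<p<2^*-1$ and assume \eqref{hyp}. Every nonnegative solution of $-\Delta v=f(v)$ in $\RN$ satisfies $v\le M_f$. If $v(x_0)=M_f$ for some $x_0$, then $v=U_{M_f}(|\cdot-x_0|)$.
\end{thm}

There is no sign, convexity or monotonicity condition on $f$ here, and nothing is assumed about the uniqueness of ground states. In particular, the equation has a positive entire solution if and only if it has a nontrivial nonnegative radial one, provided $f(0)=0$. Liouville theorems for general $f$ usually need a structural hypothesis, such as the monotonicity of $s^{1-2^*}f(s)$ in \cite{LZ}. Quittner and Souplet \cite[Section 3]{QS} compare several methods on the example $f(s)=(K+\min\{1,s^{p-1}\})s^p$, and all of them leave a range of values of $K$ undecided. Theorem \ref{th-general} reduces the question to \eqref{ode} for every $K>0$.

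Next we turn to the Neumann problem of Lin, Ni and Takagi \cite{LNT}, which comes from the Keller--Segel and Gierer--Meinhardt models.

\begin{thm}\label{th-neumann}
Let $N\ge2$ and $1<p<2^*-1$, let $\Omega\subset\RN$ be a smooth bounded convex domain, and let $d>0$. Every positive solution of
\[
-d\Delta v+v=v^p\ \text{ in }\Omega,\qquad\partial_\nu v=0\ \text{ on }\partial\Omega,
\]
satisfies $v<\psi(0)$ and $\sqrt d\,|\nabla v|<\Gamma(v)$ in $\Ob$.
\end{thm}

The constant $\psi(0)$ is optimal in every such domain, because the maximum of the least energy solutions tends to $\psi(0)$ as $d\to0$, see \cite{NT}.

Our last result concerns solutions in general open sets and the problem \eqref{half}. For $0<c<c_p$, let $\mathcal M(c)$ be the supremum of $\|v\|_\infty$ over all positive solutions of \eqref{half}.

\begin{cor}\label{cor-half}
Let $N\ge2$ and $1<p<2^*-1$. Then:
\begin{itemize}
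\item[(i)] For every $\eps>0$ there is $R=R(N,p,\eps)$ such that every positive solution of $-\Delta v+v=v^p$ in an open set $D$ satisfies $v(x)\le\psi(0)+\eps$ whenever $B_R(x)\subset D$.
\item[(ii)] $\mathcal M(c)\to\psi(0)$ as $c\to0$.
\end{itemize}
\end{cor}

We now describe the proof. If $a>M_f$, the function $U_a$ decreases until it crosses zero, so we may write a solution with $\sup v<a$ as $v=U_a(\rho)$. For large $a$, subcriticality makes $U_a$ very steep on the range of $v$, and $|\nabla\rho|$ is small. We then lower $a$. By Bochner's formula and the strong maximum principle, $|\nabla\rho|$ cannot reach the value $1$. If $M:=\sup v$ were larger than $M_f$, we could lower $a$ all the way to $M$. At this degenerate end of the family, the Lipschitz bound for $\rho$ puts $U_M$ below $v$, with contact at a maximum point of $v$. Hence $v$ coincides with $U_M$, which changes sign, a contradiction.

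The comparison of a gradient with a family of radial profiles is not ours. It is due to Kr\"oger \cite{Kr} and to Bakry and Qian \cite{BQ} for eigenfunctions of the Laplacian, and they also deduce a comparison of maxima. Andrews and Xiong \cite[Section 5]{AX} proved it for nonlinear equations on compact manifolds, given a continuous family of nondegenerate profiles that ends with very steep ones. Section \ref{sec-gradient} adapts this idea to our setting. Sharp gradient comparison on manifolds is also the subject of the recent preprint of Sun \cite{Su}, whose universal estimates concern positive sources with $f(0)=f'(0)=0$. We claim no priority for the Liouville statement above in that class, which does not contain $f(s)=s^p-s$. Our contribution is to run the comparison along the shooting family $U_a$ down to its degenerate end. This determines the height of the solution, which the gradient comparison itself takes as given. To our knowledge, Theorem \ref{th-main} is new for every $N\ge2$ and every $p$.

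We do not obtain the corresponding sharp bound for \eqref{half} at a fixed value of $c$. The argument breaks down at boundary points where $\partial_Nv>0$, and we leave open whether $\mathcal M(c)<\psi(0)$ for all $c\in(0,c_p)$. The questions raised in \cite{FW} on the critical exponent, on bifurcation from $c=c_p$, and on perturbations of the upper one-dimensional solution are not settled here.

\subsection*{Organization of the paper}
Section \ref{sec-prelim} contains the facts we need on \eqref{ode} and on the maximum principle. The gradient comparison is proved in Section \ref{sec-gradient}, and Theorem \ref{th-general} in Section \ref{sec-height}. In Section \ref{sec-nls} we prove Theorems \ref{th-main} and \ref{th-neumann} and Corollary \ref{cor-main}. Section \ref{sec-half} is devoted to Corollary \ref{cor-half}.

\subsection*{Notation}
We write $\RNp=\{(x',x_N):x_N>0\}$, $B_R(x)$ for open balls, and $\nu$ for the outer unit normal. We set $F(s):=\int_0^sf$. The letter $C$ denotes positive constants that may change from line to line.

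\section{Preliminaries}\label{sec-prelim}

\noindent From now on $N\ge2$. In Sections \ref{sec-prelim}--\ref{sec-height} we assume \eqref{hyp}, and $\Omega$ is either $\RN$ or a smooth bounded convex domain. A \emph{solution} is a nonnegative function $v\in C^2(\Ob)$ such that
\begin{equation}\label{pde}
-\Delta v=f(v)\ \text{ in }\Omega,\qquad\partial_\nu v=0\ \text{ on }\partial\Omega.
\end{equation}
Since $f(v)$ is locally Lipschitz, $v\in W^{3,q}_{loc}(\Omega)$ for all $q<\infty$. The boundary condition implies that $\nabla v=0$ at every extremum point of $v$ in $\Ob$.

We use the following estimate from \cite[Theorem 2.1]{PQS}. If $v\ge0$ solves $-\Delta v=f(v)$ in a domain $D$, then
\begin{equation}\label{pqs}
v(x)+|\nabla v(x)|^{\frac2{p+1}}\le C(N,f)\bigl(1+\dist(x,\partial D)^{-\frac2{p-1}}\bigr).
\end{equation}
Thus solutions in $\RN$ are bounded, together with their gradients. By elliptic estimates, every sequence of translates of such a solution has a subsequence that converges in $C^2_{loc}(\RN)$ to a solution.

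We first discuss the radial solutions. Their energy
\[
E_a:=\tfrac12(U_a')^2+F(U_a)\qquad\text{satisfies}\qquad E_a'=-\frac{N-1}{r}(U_a')^2.
\]
It follows that $U_a$ exists on $[0,\infty)$. It depends continuously on $a$ in $C^1_{loc}([0,\infty))$. If $U_a$ is not constant, then $E_a$ is strictly decreasing, and therefore
\begin{equation}\label{noreturn}
U_a'(r_1)=0\quad\Longrightarrow\quad U_a(r)\ne U_a(r_1)\ \text{ for all }r>r_1.
\end{equation}
Indeed, $F(U_a(r))\le E_a(r)<E_a(r_1)=F(U_a(r_1))$.

\begin{lem}\label{lem-mono}
Let $a>s\ge0$ and suppose that $U_a$ takes a value below $s$. Then $f(a)>0$, and $U_a'<0$ on $(0,R]$, where $R$ is the first point at which $U_a=s$.
\end{lem}

\begin{proof}
Let $r_1\in[0,R]$ be a critical point of $U_a$. Since $U_a$ later takes a value below $s\le U_a(r_1)$, \eqref{noreturn} gives $U_a<U_a(r_1)$ on $(r_1,\infty)$. Moreover $U_a''(r_1)\ne0$, for otherwise $f(U_a(r_1))=0$ and $U_a$ is constant. So every critical point in $[0,R]$ is a nondegenerate local maximum, and $r=0$ is the only one. Finally, $f(a)=-NU_a''(0)>0$.
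\end{proof}

Let $\mathcal Z$ be the set of those $a\ge0$ for which $U_a$ takes a negative value. It is open, and $0\notin\mathcal Z$ by $f(0)\le0$ and \eqref{noreturn}. For $a\in\mathcal Z$, let $R_a$ be the first zero of $U_a$. By Lemma \ref{lem-mono}, $U_a$ has an inverse $U_a^{-1}:[0,a]\to[0,R_a]$, and we set
\[
\Gamma_a(s):=\bigl|U_a'(U_a^{-1}(s))\bigr|.
\]
By the implicit function theorem, $U_a^{-1}(s)$ and $\Gamma_a(s)$ are positive and continuous on $\{(a,s):a\in\mathcal Z,\ 0\le s<a\}$.

\begin{lem}\label{lem-large}
All sufficiently large $a$ belong to $\mathcal Z$. Hence $M_f$ is well defined and $(M_f,\infty)\subset\mathcal Z$. Moreover, for every $M\ge0$,
\[
\min_{[0,M]}\Gamma_a\to\infty\qquad\text{as }a\to\infty.
\]
\end{lem}

\begin{proof}
For large $a$ we have $f(a)>0$, so $U_a\le a$ by \eqref{noreturn}. The function $V_a(r):=a^{-1}U_a(a^{-(p-1)/2}r)$ solves \eqref{ode} with the nonlinearity $a^{-p}f(as)$, which tends to $\ell(s^+)^p$ uniformly on $(-\infty,1]$. Hence $V_a\to V$ in $C^1_{loc}([0,\infty))$, where
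\[
V''+\frac{N-1}{r}V'+\ell(V^+)^p=0,\qquad V(0)=1,\quad V'(0)=0.
\]
Since $p<2^*-1$, the function $V$ is not positive, see \cite{GS1}. So it has a first zero $R$, and $V'<0$ on $(0,R]$. This gives $a\in\mathcal Z$ for large $a$. The point at which $V_a=s/a$ tends to $R$ uniformly for $s\in[0,M]$. Therefore $\Gamma_a(s)=a^{(p+1)/2}(|V'(R)|+o(1))$ uniformly on $[0,M]$.
\end{proof}

We use the maximum principle in the following form.

\begin{lem}\label{lem-mp}
Let $D\subset\Ob$ be relatively open and connected. Let $w\in C^1(D)\cap W^{2,N}_{loc}(D\cap\Omega)$ satisfy $w\ge0$ in $D$ and $\partial_\nu w\ge0$ on $D\cap\partial\Omega$. Suppose that every zero of $w$ has a neighbourhood in which
\begin{equation}\label{diffineq}
\Delta w\le C(w+|\nabla w|)\qquad\text{a.e.}
\end{equation}
Then either $w>0$ or $w\equiv0$ in $D$.
\end{lem}

\begin{proof}
It suffices to show that the zero set of $w$ is open. Let $w(x_0)=0$. In $D_0:=B_\delta(x_0)\cap\Omega$, with $\delta$ small, \eqref{diffineq} reads $\Delta w-\beta\cdot\nabla w-Cw\le0$ for a bounded measurable vector field $\beta$. By the strong maximum principle \cite[Theorem 9.6]{GT}, either $w\equiv0$ or $w>0$ in $D_0$. In the second case $x_0\in\partial\Omega$, and Hopf's lemma gives $\partial_\nu w(x_0)<0$, contrary to the assumption.
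\end{proof}

\section{The gradient comparison}\label{sec-gradient}

\noindent We first show that a solution whose slope is bounded by that of a radial profile cannot attain this bound.

\begin{lem}\label{lem-touch}
Let $\varphi$ solve \eqref{ode} on an open interval $I\subset(0,\infty)$, with $\varphi'<0$. Let $v$ be a solution of \eqref{pde} with $v(\Ob)\subset\varphi(I)$, and set $\rho:=\varphi^{-1}\circ v$. If $|\nabla\rho|\le1$ in $\Ob$, then $|\nabla\rho|<1$ in $\Ob$.
\end{lem}

\begin{proof}
Set $w:=1-|\nabla\rho|^2\ge0$ and $b:=\varphi''/\varphi'$. The function $\varphi''$ is locally Lipschitz by \eqref{ode}. Hence so is $b$, and $w\in C^1(\Ob)\cap W^{2,q}_{loc}(\Omega)$ for all $q<\infty$. From $v=\varphi(\rho)$ and the two equations,
\[
\varphi'(\rho)\Delta\rho+\varphi''(\rho)|\nabla\rho|^2=-f(v)=\varphi''(\rho)+\frac{N-1}{\rho}\varphi'(\rho),
\]
that is,
\begin{equation}\label{rho}
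\Delta\rho=\frac{N-1}{\rho}+b(\rho)w.
\end{equation}
Bochner's formula now gives, almost everywhere,
\begin{equation}\label{bochner}
-\tfrac12\Delta w=|D^2\rho|^2+\nabla\rho\cdot\nabla\Delta\rho
=|D^2\rho|^2-\frac{N-1}{\rho^2}(1-w)+\nabla\rho\cdot\nabla\bigl(b(\rho)w\bigr).
\end{equation}
Near a zero of $w$ we have $|\nabla\rho|\ge\frac12$, and $\rho$ stays in a compact subset of $I$. There we put $e:=\nabla\rho/|\nabla\rho|$ and
\[
\eta:=b(\rho)w-D^2\rho(e,e)=b(\rho)w+\frac{\nabla w\cdot\nabla\rho}{2|\nabla\rho|^2}.
\]
By \eqref{rho}, the trace of $D^2\rho$ on $e^\perp$ equals $\frac{N-1}{\rho}+\eta$. The Cauchy--Schwarz inequality yields
\[
|D^2\rho|^2\ge\frac1{N-1}\Bigl(\frac{N-1}{\rho}+\eta\Bigr)^2\ge\frac{N-1}{\rho^2}+\frac{2\eta}{\rho}.
\]
When we insert this into \eqref{bochner}, the two terms $\frac{N-1}{\rho^2}$ cancel, and we obtain
\[
\tfrac12\Delta w\le-\frac{N-1}{\rho^2}w-\frac{2\eta}{\rho}-\nabla\rho\cdot\nabla\bigl(b(\rho)w\bigr)\le C(w+|\nabla w|).
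\]
On $\partial\Omega$ we have $\partial_\nu\rho=0$. Differentiating this in the tangential direction $\nabla\rho$ gives
\[
\partial_\nu w=-2D^2\rho(\nabla\rho,\nu)=2\,\nabla\rho\cdot D_{\nabla\rho}\nu\ge0,
\]
because $\Omega$ is convex.

By Lemma \ref{lem-mp}, it remains to exclude that $|\nabla\rho|\equiv1$. If $\Omega$ is bounded, then $\nabla\rho$ vanishes at a maximum point of $v$. If $\Omega=\RN$, the flow of the unit vector field $-\nabla\rho$ exists for all times and decreases $\rho$ at unit speed, which is impossible since $\rho>0$.
\end{proof}

\begin{prop}\label{prop-slide}
Let $v$ be a solution of \eqref{pde}, let $M:=\sup v$, and let $a>\max\{M,M_f\}$. Then $|\nabla v|<\Gamma_a(v)$ in $\Ob$. Consequently,
\begin{equation}\label{lip}
\bigl|U_a^{-1}(v(x))-U_a^{-1}(v(y))\bigr|\le|x-y|\qquad\text{for all }x,y\in\Ob.
\end{equation}
\end{prop}

\begin{proof}
For $a>\max\{M,M_f\}$ define
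\[
\theta(a):=\sup_{\Ob}\frac{|\nabla v|}{\Gamma_a(v)}.
\]
Recall that $\nabla v$ is bounded and that $\Gamma_a(s)$ is positive and jointly continuous for $s\in[0,M]$. Hence $\theta$ is finite and continuous. By Lemma \ref{lem-large}, $\theta(a)\to0$ as $a\to\infty$. So it suffices to prove that $\theta$ never takes the value $1$.

Suppose that $\theta(a)=1$. We claim that there are a solution $\tilde v$ of \eqref{pde} and a point $x_0\in\Ob$ with
\[
0\le\tilde v\le M,\qquad|\nabla\tilde v|\le\Gamma_a(\tilde v)\ \text{ in }\Ob,\qquad|\nabla\tilde v(x_0)|=\Gamma_a(\tilde v(x_0)).
\]
If $\Omega$ is bounded, we take $\tilde v=v$. If $\Omega=\RN$, we choose a maximizing sequence $(x^k)_k$ for $\theta(a)$, and we take $x_0=0$ and a limit $\tilde v$ of the translates $v(\cdot+x^k)$.

For small $\delta>0$, we have $U_a'<0$ on $I:=(0,R_a+\delta)$ and $[0,M]\subset U_a(I)$. The function $\rho=U_a^{-1}\circ\tilde v$ satisfies $|\nabla\rho|=|\nabla\tilde v|/\Gamma_a(\tilde v)\le1$, with equality at $x_0$. This contradicts Lemma \ref{lem-touch}.

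Thus $\theta<1$, and \eqref{lip} follows by integrating along segments.
\end{proof}

\section{The bound on the height}\label{sec-height}

\noindent In this section we let $a$ decrease to $\sup v$. The profile $U_a$ then loses its slope at the top of the range of $v$, and the comparison becomes an identity.

\begin{lem}\label{lem-end}
Let $v$ be a solution of \eqref{pde} that attains its supremum $M$ at $x_0\in\Ob$. Assume that $M\ge M_f$ and $f(M)>0$, and set $R:=\liminf_{a\downarrow M}R_a\in(0,\infty]$. Then
\[
v(x)=U_M(|x-x_0|)\qquad\text{for all }x\in\Ob\cap B_R(x_0).
\]
\end{lem}

\begin{proof}
Since $f(M)>0$, we have $M>0$, and $0<U_M(r)<M$ for small $r>0$. By continuous dependence, $R>0$ and $\delta_a:=U_a^{-1}(M)\to0$ as $a\downarrow M$. Moreover, $U_M$ is nonincreasing on $[0,R)$.

Let $x\in D:=\Ob\cap B_R(x_0)$. For $a>M$ close to $M$, \eqref{lip} gives
\[
U_a^{-1}(v(x))\le\delta_a+|x-x_0|<R_a,\qquad\text{and so}\qquad v(x)\ge U_a(\delta_a+|x-x_0|).
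\]
Letting $a\downarrow M$, we find that
\[
w:=v-U_M(|\cdot-x_0|)\ge0\ \text{ in }D,\qquad w(x_0)=0.
\]
The function $w$ is the difference of two solutions of the same equation, so $|\Delta w|\le Cw$ locally. On $D\cap\partial\Omega$ we have $\partial_\nu w\ge0$, because $U_M'\le0$ and $(x-x_0)\cdot\nu\ge0$ by convexity. Lemma \ref{lem-mp} gives $w\equiv0$.
\end{proof}

\begin{prop}\label{prop-height}
Every solution of \eqref{pde} satisfies $v\le M_f$.
\end{prop}

\begin{proof}
Suppose that $M:=\sup v>M_f$. We may assume that $v(x_0)=M$ for some $x_0\in\Ob$; if $\Omega=\RN$, we replace $v$ by a limit of translates. Since $M\in\mathcal Z$, we have $f(M)>0$, and $R_a\to R_M$ as $a\downarrow M$. By Lemma \ref{lem-end} and continuity, $v$ and $U_M(|\cdot-x_0|)$ agree, together with their gradients, on the compact set
\[
K:=\Ob\cap\overline{B_{R_M}(x_0)}.
\]
Let $y$ be a point of $K$ at maximal distance from $x_0$. Then $|\nabla v(y)|=|U_M'(|y-x_0|)|\ne0$ by Lemma \ref{lem-mono}. On the other hand, $y$ is a minimum point of $v$ in $\Ob$. Indeed, either $|y-x_0|=R_M$ and $v(y)=0$, or $K=\Ob$ and $v$ is a decreasing function of $|x-x_0|$. Hence $\nabla v(y)=0$, a contradiction.
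\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th-general}}]
The inequality is Proposition \ref{prop-height} with $\Omega=\RN$. Suppose that $v(x_0)=M_f$. Then $x_0$ is a maximum point, so $f(M_f)=-\Delta v(x_0)\ge0$.

If $f(M_f)=0$, Lemma \ref{lem-mp} applied to $M_f-v$ gives $v\equiv M_f\equiv U_{M_f}$. If $f(M_f)>0$, Lemma \ref{lem-end} shows that $w:=v-U_{M_f}(|\cdot-x_0|)$ vanishes near $x_0$. Since $|\Delta w|\le C|w|$ in $\RN$, unique continuation gives $w\equiv0$.
\end{proof}

\section{The Schr\"odinger nonlinearity}\label{sec-nls}

\noindent For the rest of the paper, $f(s)=s^p-s$ for $s\ge0$. The only positive zero of $f$ is $1$, the function $F$ attains its minimum $F(1)<0$ there, and $F(s)>0$ exactly when $s>c_p$. We first identify $M_f$. The following consequence of Kwong's theorem is well known, and we include its short proof.

\begin{lem}\label{lem-kwong}
We have $\mathcal Z=(\psi(0),\infty)$, and hence $M_f=\psi(0)$. Moreover, $U_a>0$ for $0<a\le\psi(0)$, and $R_a\to\infty$ as $a\downarrow\psi(0)$.
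\end{lem}

\begin{proof}
If $a>0$ and $a\notin\mathcal Z$, then $U_a>0$ by uniqueness for the initial value problem. If $a\in\mathcal Z$, then $E_a>0$ on $[0,R_a]$, and in particular $a>c_p$.

Let $a_1\ge c_p$ be the left endpoint of a component of $\mathcal Z$. Then $U_{a_1}>0$, so $R_a\to\infty$ as $a\downarrow a_1$. It follows that $U_{a_1}$ is nonincreasing and that $E_{a_1}\ge0$ on $[0,\infty)$. Its limit $L$ at infinity thus satisfies $f(L)=0$ and $F(L)\ge0$, which forces $L=0$. By \cite{Kw}, $U_{a_1}=\psi$ and $a_1=\psi(0)$. So $\mathcal Z$ has only one component, and this component is unbounded by Lemma \ref{lem-large}.
\end{proof}

The next statement covers Theorem \ref{th-main} (i), (ii) and Theorem \ref{th-neumann} at once.

\begin{prop}\label{prop-nls}
Let $\Omega$ be as in Section \ref{sec-prelim} and let $v$ be a positive solution of \eqref{pde}. Then $v\le\psi(0)$, and $\psi^{-1}\circ v$ is $1$-Lipschitz in $\Ob$. Moreover, one of the following holds:
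\begin{itemize}
\item[(a)] $v<\psi(0)$ and $|\nabla v|<\Gamma(v)$ everywhere in $\Ob$;
\item[(b)] $\Omega=\RN$ and $v=\psi(|\cdot-x_0|)$ for some $x_0\in\RN$.
\end{itemize}
\end{prop}

\begin{proof}
Proposition \ref{prop-height} and Lemma \ref{lem-kwong} give $v\le\psi(0)$. So \eqref{lip} holds for every $a>\psi(0)$. As $a\downarrow\psi(0)$, we have $U_a\to\psi$ locally uniformly and $R_a\to\infty$. Hence $U_a^{-1}(s)\to\psi^{-1}(s)$ for every $s\in(0,\psi(0)]$, and $\psi^{-1}\circ v$ is $1$-Lipschitz.

If $v<\psi(0)$ everywhere, Lemma \ref{lem-touch} with $\varphi=\psi$ and $I=(0,\infty)$ yields (a). Otherwise $v(x_0)=\psi(0)$ for some $x_0\in\Ob$, and Lemma \ref{lem-end}, with $R=\infty$, gives $v=\psi(|\cdot-x_0|)$ in $\Ob$. If $\Omega$ were bounded, a point of $\Ob$ at maximal distance from $x_0$ would be a minimum point of $v$ with $\nabla v\ne0$. So (b) holds.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th-neumann}}]
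Apply Proposition \ref{prop-nls} to $x\mapsto v(\sqrt d\,x)$ in the domain $d^{-1/2}\Omega$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th-main}}]
Parts (i) and (ii) follow from Proposition \ref{prop-nls}. We prove (iii) using translates of the radial solutions $U_a$ with $0<a\le\psi(0)$, which are positive by Lemma \ref{lem-kwong}. If $\xi=0$, we take $U_s$. So let $\xi\ne0$, which implies $s<\psi(0)$.

The set of those $a>s$ for which $U_a$ takes a value below $s$ is open and contains $\psi(0)$. Let $a_1\ge s$ be the left endpoint of the component that contains $\psi(0)$. For $a\in(a_1,\psi(0)]$, let $r_a$ be the first point at which $U_a=s$, and put $\gamma(a):=|U_a'(r_a)|$. By Lemma \ref{lem-mono}, $\gamma$ is continuous, and $\gamma(\psi(0))=\Gamma(s)$. Note that
\[
\tfrac12\gamma(a)^2=E_a(r_a)-F(s).
\]
We claim that $\gamma(a_k)\to0$ for some sequence $a_k\downarrow a_1$. If $a_1=s$, this follows from $E_a\le F(a)$. If $a_1>s$, then $U_{a_1}\ge s$, and we choose $a_k$ so that $r_{a_k}$ has a limit $r_*\le\infty$.

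If $r_*<\infty$, then $r_*$ is a minimum point of $U_{a_1}$, and so $\gamma(a_k)\to|U_{a_1}'(r_*)|=0$. If $r_*=\infty$, then $U_{a_1}$ is nonincreasing and converges to a positive zero of $f$, that is, to $1$. Since the energies decrease in $r$,
\[
\limsup_{k\to\infty}E_{a_k}(r_{a_k})\le\lim_{r\to\infty}E_{a_1}(r)=F(1)\le F(s).
\]
This proves the claim.

Hence $\gamma(a)=|\xi|$ for some $a\in(a_1,\psi(0)]$. The function $v(x)=U_a\bigl(\bigl|x-r_a\xi/|\xi|\bigr|\bigr)$ has the required properties.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor-main}}]
Part (i) restates that $\psi^{-1}\circ v$ is $1$-Lipschitz.

(ii) Let $\delta:=\psi^{-1}(v(x_0))$. The estimate is trivial for $\delta\ge1$. For $\delta<1$ we have $\delta^2\le C(\psi(0)-v(x_0))$, since $\psi''(0)<0$. With $L:=\max|\psi'|$, part (i) gives
\[
z:=v-\psi(|\cdot-x_0|)+L\delta\ge0\ \text{ in }\RN,\qquad z(x_0)\le L\delta.
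\]
Moreover, $-\Delta z=q(x)(z-L\delta)$ with $|q|\le C(N,p)$. The Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} yields $z\le C(N,p,R)\,\delta$ in $B_R(x_0)$, and (ii) follows.

(iii) The two values are attained by $w_0(x_N)$ and $\psi(|x|)$, so only the lower bound remains to be proved. Suppose that $\inf v=0$ and $M:=\sup v<c_p$.

For $0<a<\frac12$, the function $U_a$ increases until it reaches $\frac12$ at some point $t_a$, and $t_a\to\infty$ as $a\to0$. The functions $U_a$ are bounded in $C^1$ because $E_a\le0$. Along a sequence $a\to0$, the translates $U_a(\cdot+t_a)$ therefore converge locally to a solution of $-w''+w=w^p$ with $w(0)=\frac12$, which is nonnegative and nondecreasing on $(-\infty,0]$. Such a solution tends to $0$ at $-\infty$, so it is a translate of $w_0$. We can thus fix $a<M$ and $R>0$ with $U_a(R)>M$. By \eqref{noreturn}, $U_a\ge a$.

Consider the open set
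\[
S:=\bigl\{y\in\RN:\ v<U_a(|\cdot-y|)\ \text{ in }\overline{B_R(y)}\bigr\}.
\]
Since $\inf v=0$, the Harnack inequality provides a closed ball of radius $R$ in which $v<a$, so $S\ne\emptyset$. The set $S$ is also closed, by the strong maximum principle and the strict inequality on $\partial B_R(y)$. Hence $S=\RN$, and $v(y)<U_a(0)=a$ for all $y$. This contradicts $a<M$.
\end{proof}

\section{The half-space problem}\label{sec-half}

\noindent It remains to prove Corollary \ref{cor-half}. We first recall what we need from \cite{FW}. Every positive solution of \eqref{half} is bounded, by \cite[Proposition 1.5]{FW}. For $0<c<c_p$, let $u_c\le c$ be the solution of \eqref{half} that depends only on $x_N$ and is decreasing. For $s\ge0$ set
\[
g_c(x,s):=(u_c(x)+s)^p-u_c(x)^p,\qquad H_c(x,s):=\tfrac12sg_c(x,s)-\int_0^sg_c(x,t)\,dt\ge0.
\]
In \cite[Sections 4 and 5]{FW}, a solution $u_c+u$ with $0\le u\in H^1_0(\RNp)\setminus\{0\}$ is constructed. The function $u$ is the almost everywhere limit of a Cerami sequence whose level lies below the energy $b_\infty$ of the ground state. By Fatou's lemma, it satisfies
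\begin{equation}\label{fw-energy}
\int_{\RNp}H_c(x,u)\,dx\le b_\infty.
\end{equation}

\begin{proof}[\textbf{Proof of Corollary \ref{cor-half}}]
(i) If the claim fails, there are $\eps>0$ and positive solutions $v_k$ in $B_k(0)$ with $v_k(0)>\psi(0)+\eps$. By \eqref{pqs}, a subsequence converges locally to a solution of \eqref{nls} that violates \eqref{main}.

(ii) We proceed in three steps.

\medbreak
\noindent\textbf{Step 1:} \textit{$\mathcal M$ is bounded on $(0,c_p)$.}

Otherwise there are solutions $v_k$ with $M_k:=\|v_k\|_\infty\to\infty$ and points $x^k$ with $v_k(x^k)\ge M_k/2$. Consider the functions $M_k^{-1}v_k(x^k+M_k^{-(p-1)/2}x)$. They are bounded by $1$, and their boundary values tend to $0$. A subsequence converges to a nontrivial nonnegative solution of $-\Delta V=V^p$, either in $\RN$ or in a half-space with zero boundary data. This contradicts \cite[Theorems 1.2 and 1.3]{GS2}.

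\medbreak
\noindent\textbf{Step 2:} \textit{Let $v_k$ be positive solutions of \eqref{half} with $c=c_k\to0$ and $\|v_k\|_\infty\to M>0$. Then a subsequence of suitable translates converges in $C^2_{loc}(\RN)$ to a solution $V$ of \eqref{nls} with $\max V=M$.}

Choose $x^k$ with $v_k(x^k)\to M$. It suffices to show that $x^k_N\to\infty$. If not, then along a subsequence the horizontal translates $v_k(\cdot+((x^k)',0))$ converge to a bounded positive solution in $\RNp$ with zero boundary data, which attains its maximum $M$ at an interior point. But by \cite[Corollary 1.3]{BCN}, a bounded positive solution of this Dirichlet problem is strictly increasing in $x_N$. This proves Step 2.

\medbreak
\noindent\textbf{Step 3:} \textit{Conclusion.}

Steps 1 and 2 and Theorem \ref{th-main} give $\limsup_{c\to0}\mathcal M(c)\le\psi(0)$.

For the reverse inequality, let $c_k\to0$ and let $v_k=u_{c_k}+u_k$ be the solutions recalled above. Testing $-\Delta u_k+u_k=g_{c_k}(x,u_k)$ with $u_k$, we get
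\[
\int_{\RNp}u_k^2\le p\,\|v_k\|_\infty^{p-1}\int_{\RNp}u_k^2.
\]
So $\|v_k\|_\infty\to M>0$ along a subsequence. Let $V$ be the limit given by Step 2. Since $u_{c_k}\to0$ uniformly, \eqref{fw-energy} and Fatou's lemma yield
\[
\frac{p-1}{2(p+1)}\int_{\RN}V^{p+1}\le b_\infty.
\]
As $\nabla V$ is bounded, $V$ vanishes at infinity. By \cite{GNN,Kw}, it is a translate of the ground state, and therefore $M=\psi(0)$. The sequence $c_k$ was arbitrary, so $\liminf_{c\to0}\mathcal M(c)\ge\psi(0)$.
\end{proof}

\end{document}
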